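\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\J}{{\mathcal J}}

\begin{document}

\title[Homotopy groups of linkages]{Homotopy groups of planar and spatial linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study configuration spaces of closed polygonal linkages whose legs may be rigid or telescopic. We prove that the universal cover of the configuration space of a planar linkage is homotopy equivalent to a wedge of spheres, and we list the spheres in terms of the metric data. This expresses all higher homotopy groups of planar polygon spaces through those of spheres and shows which of these spaces are aspherical. We obtain a loop space decomposition in every ambient dimension, in particular for the moduli spaces of polygons in $\R^3$.
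\end{abstract}

\maketitle

\section{Introduction}

A closed linkage is a cycle of $n$ legs attached end to end by freely turning joints. A leg is either rigid or {\it telescopic}, in which case its length ranges over a given interval. The shapes that the mechanism can assume in the plane form its configuration space. For rigid legs of generic lengths $\ell=(\ell_1,\dots,\ell_n)$ this is the planar polygon space $M_\ell$, a closed manifold of dimension $n-3$. Polygons in $\R^3$ form a compact K\"ahler manifold $N_\ell$, which is also the moduli space of stable weighted configurations of $n$ points on the projective line.

The homology of these spaces is well understood. After the pioneering thesis of K.~Walker \cite{Wa}, the Betti numbers of $N_\ell$ were found by A.~Klyachko \cite{Kl} and its cohomology ring by J.-Cl.~Hausmann and A.~Knutson \cite{HK}. M.~Farber and D.~Sch\"utz \cite{FS} computed the homology of $M_\ell$, and M.~Farber and V.~Fromm \cite{FF} did so for planar linkages with one telescopic leg. Walker's conjecture that the cohomology ring of $M_\ell$ determines the chamber of $\ell$ was proved in \cite{FHS1,Sc1}. The topology of planar polygons all of whose sides vary in intervals is the subject of a question of M.~Holmes-Cerfon \cite[Problem 4]{AIM}. The book \cite{Fa} is an introduction to the field.

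Much less is known about homotopy groups. Fundamental groups of planar polygon spaces were studied by Sch\"utz \cite{Sc2}. For small $n$, and for special families of lengths, the spaces have been identified with products and connected sums of familiar manifolds \cite{KM,Ha}. We know of no earlier description of the higher homotopy groups for general lengths.

In this paper we give such a description. Any number of legs may be telescopic, and the lengths need not be generic. Call a set of legs {\it long} if it is always longer than all the other legs together. We show that {\it the universal cover of the configuration space of a planar linkage is homotopy equivalent to a wedge of spheres, and that $S^q$, $q\ge2$, occurs in this wedge exactly when some minimal long set consists of $q+2$ legs}. This is the planar case of Theorem \ref{main}, which decomposes the loop space of the configuration space in any ambient dimension. It gives all higher homotopy groups of $M_\ell$ and $N_\ell$ as explicit direct sums of homotopy groups of spheres. It also yields the complete list of aspherical polygon spaces.

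The proof combines hyperbolic geometry with combinatorics of long sets. We first replace the linkage by a space of points on a sphere in which certain collisions are forbidden. Here we use the conformal barycenter \cite{DE}, as M.~Kapovich and J.~Millson \cite{KM} did for rigid polygons. We then insert the legs one at a time, from the longest to the shortest. Each step multiplies the space by a sphere and deletes finitely many disjoint Euclidean spaces, one for each new minimal long set.

This induction is related to the work of J.~Grbi\'c and S.~Theriault \cite{GT} and of K.~Iriye and D.~Kishimoto \cite{IK} on polyhedral products over shifted complexes. Their results cover the case in which one leg belongs to all long sets (Example \ref{ex1}), a case that never occurs for a generic rigid polygon. Our use of half-smash products follows the theory of inert cell attachments, see \cite{BT2}.

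\section{Configuration spaces of linkages with telescopic legs}\label{sec2}

Fix $n\ge3$ and numbers $0<a_i\le b_i$, $i=1,\dots,n$. The length of the $i$-th leg varies in $[a_i,b_i]$, and the box
$$A=[a_1,b_1]\times\dots\times[a_n,b_n]$$
is the {\it metric data} of the linkage. Permuting the legs does not change the space of polygons, so we number them in such a way that
\begin{equation}\label{order}
a_1+b_1\le a_2+b_2\le\dots\le a_n+b_n.
\end{equation}

Let $d\ge2$ and $e=d-1$. Let $S=S^{e}$ be the unit sphere of $\R^d$, with a marked point $\infty$. Stereographic projection identifies $S$ with $\R^e\cup\{\infty\}$. The configuration space of the linkage in $\R^d$, with the direction of the last leg fixed, is
$$M^d_A=\Big\{(\ell,u)\in A\times S^{\times n};\ \sum_{i=1}^n\ell_iu_i=0,\ \ u_n=\infty\Big\}.$$

The space $M_A=M^2_A$ is the space of planar polygons modulo orientation preserving isometries. If exactly one leg is telescopic, it is the space studied in \cite{FF}. If $A$ is a point $\ell$, we write $M^d_\ell$; these are the chain spaces of \cite{FHS2}. The vector $\ell$ is {\it generic} if no sum $\pm\ell_1\pm\dots\pm\ell_n$ vanishes. In that case ${\rm SO}(2)$ acts freely on $M^3_\ell$ by rotations about the last leg, and the quotient is $N_\ell$.

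For $J\subset\{1,\dots,n\}$ let $\bar J$ be the complement and put $\ell(J)=\sum_{i\in J}\ell_i$. We call $J$ {\it long} if $\ell(J)>\ell(\bar J)$ for all $\ell\in A$. This means that $a(J)>b(\bar J)$, or equivalently that
$$\sum_{i\in J}(a_i+b_i)>b_1+\dots+b_n.$$
The following properties are immediate from these inequalities and (\ref{order}).
\begin{enumerate}
\item[(L1)] A set containing a long set is long.
\item[(L2)] Any two long sets intersect.
\item[(L3)] If $J$ is long, $i\in J$, $j\notin J$ and $i<j$, then $(J\setminus\{i\})\cup\{j\}$ is long.
\end{enumerate}

Consider the open manifold
$$X_A=\{t\in S^{\times n};\ t_n=\infty,\ \ t\text{ is not constant on any long set}\}.$$

\begin{proposition}\label{model}
For any metric data $A$, the formula $(\ell,u)\mapsto u$ defines a homotopy equivalence $M^d_A\to X_A$.
\end{proposition}

We prove this in \S\ref{proofs}. It disposes of two degenerate cases.

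If $\{n\}$ is long, then $M^d_A$ is empty. If $\{n-2,n-1\}$ is long, then by (L1)--(L3) a set is long exactly when it contains at least two of the indices $n-2,n-1,n$. The points $t_1,\dots,t_{n-3}$ are then unconstrained, while $t_{n-2}$ and $t_{n-1}$ are distinct points of $\R^e$. Hence
$$M^d_A\simeq (S^{d-1})^{n-3}\times S^{d-2}.$$
For $d=2$ this is the known disconnected case \cite{KM,FF}.

We call $A$ {\it admissible} if neither $\{n\}$ nor $\{n-2,n-1\}$ is long. By (L3), no single index is then long, and every long pair contains $n$.

\section{Homotopy groups of $M^d_A$}

Let $A$ be admissible. To state the main theorem we need some combinatorial notation.

Let $v$ be the number of indices $i<n$ for which the pair $\{i,n\}$ is not long. By (L3) these indices are $1,\dots,v$. Recording the directions of the corresponding legs gives a map
$$p\colon M^d_A\to (S^{d-1})^v,\qquad p(\ell,u)=(u_1,\dots,u_v).$$

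Let $\J$ be the family of those long sets which are minimal under inclusion and have at least three elements. For $J\in\J$ put
$$r(J)=v+1-\min J,$$
and let $J_0=\{v+1,\dots,n-1\}$.

\begin{lemma}\label{rzero}
No proper subset of $J_0$ is long. For $J\in\J$ one has $r(J)\ge0$, with equality if and only if $J=J_0$.
\end{lemma}

\begin{proof}
A long subset of $J_0$ meets each of the long pairs $\{i,n\}$, $i\in J_0$, and so equals $J_0$. Suppose that $J\in\J$ and $\min J>v$. Then $n\notin J$, since otherwise $J$ would properly contain the long pair $\{\min J,n\}$. Thus $J\subset J_0$, and hence $J=J_0$.
\end{proof}

Let $\N=\{0,1,2,\dots\}$, and for $\mathbf i\in\N^r$ let $|\mathbf i|$ be the sum of the entries. The set $\N^0$ has one element. Define
\begin{equation}\label{wedge}
W^d_A=\bigvee_{J\in\J}\ \bigvee_{\mathbf i\in\N^{r(J)}}S^{(d-1)(|J|-1)-1+(d-2)|\mathbf i|}.
\end{equation}
An empty wedge is a point. Our main result is the following.

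\begin{theorem}\label{main}
Let $A$ be admissible metric data of a linkage with any number of telescopic legs, and let $d\ge2$. Then $M^d_A$ is connected, the homotopy fibre of $p\colon M^d_A\to(S^{d-1})^v$ is homotopy equivalent to the wedge of spheres $W^d_A$, and
$$\Omega M^d_A\simeq(\Omega S^{d-1})^v\times\Omega W^d_A.$$
\end{theorem}

Recall Hilton's theorem \cite{Hi}. The group $\pi_k$ of a wedge of spheres $S^{q_\alpha}$, $q_\alpha\ge2$, is the direct sum of the groups $\pi_k(S^{q_w})$. Here $w$ runs over a Hall basis of the free Lie algebra on the symbols $\alpha$, and $q_w-1$ is the sum of the numbers $q_\alpha-1$ over the letters of $w$. Thus for $d\ge3$ Theorem \ref{main} writes
$$\pi_k(M^d_A)\cong\pi_k(S^{d-1})^v\oplus\pi_k(W^d_A)$$
as an explicit sum of homotopy groups of spheres.

In the plane the answer is particularly simple. Denote by $G^{(\infty)}$ the direct sum of countably many copies of a group $G$.

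\begin{corollary}\label{planar}
Let $A$ be admissible.
\begin{enumerate}
\item The group $\pi_1(M_A)$ has a free normal subgroup with quotient $\Z^v$. This subgroup is trivial if and only if $\J$ contains no triple.
\item The universal cover of $M_A$ is homotopy equivalent to a wedge of spheres. A sphere of dimension $q\ge2$ occurs if and only if there is a minimal long set with $q+2$ elements. It then occurs countably infinitely often, unless $J_0$ is the only such set and $\J$ contains no triple, in which case it occurs once.
\item Suppose that $J_0$ is not long. Let $\Sigma_A$ be the set of all sums of one or more numbers $|J|-3$, where $J\in\J$, $|J|\ge4$, and repetitions are allowed. Then for $k\ge2$
$$\pi_k(M_A)\cong\bigoplus_{s\in\Sigma_A}\pi_k(S^{s+1})^{(\infty)}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
For $d=2$ the homotopy fibre of $p$ is the covering of $M_A$ induced from $\R^v\to T^v$. By Theorem \ref{main} it is homotopy equivalent to a wedge in which $J\in\J$ contributes copies of $S^{|J|-2}$. There are countably infinitely many of them if $J\ne J_0$, and one if $J=J_0$.

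The fundamental group of this wedge is freely generated by its circles, which gives (1). Its universal cover is a tree with a copy of all the higher spheres attached at each vertex, which gives (2). Part (3) follows from (2) and Hilton's theorem.
\end{proof}

For generic $\ell$ the manifold $M_\ell$ is a double cover of the space of polygons modulo all isometries of the plane. Parts (2) and (3) therefore hold for that space too.

There is a sharp contrast with cohomology. The ring $H^*(M_\ell;\Z)$ remembers, up to a permutation, the whole family of long sets \cite{FHS1,Sc1}. The higher homotopy groups, as abstract groups, depend only on which cardinalities occur among the minimal long sets, apart from the possible single sphere. We do not describe the action of $\pi_1$ on these groups.

\section{Examples}

We illustrate Theorem \ref{main} and compare it with known cases before proving it.

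\begin{example}\label{ex1}
Suppose that $A$ is admissible and $b_n\ge a_1+\dots+a_{n-1}$. Then every long set contains $n$, so only collisions at $\infty$ are restricted. The space $X_A$ is homotopy equivalent to the polyhedral product $(S^{d-1},*)^K$, where $K$ consists of the sets $F\subset\{1,\dots,n-1\}$ for which $F\cup\{n\}$ is not long. By (L3) the complex $K$ is shifted. Theorem \ref{main} then agrees with the decompositions of \cite{GT,IK}. In particular, if $\J$ is empty, then $M_A\simeq T^v$, as in \cite[Example 2]{FF}.
\end{example}

\begin{example}
Consider three rigid legs of lengths $4,8,10$ and a telescopic leg with range $[1,12]$. The numbers $a_i+b_i$ in increasing order are $8,13,16,20$, and $\sum b_i=34$. The minimal long sets are $\{3,4\}$, $\{1,2,3\}$ and $\{1,2,4\}$, and $v=2$. So $M_A$ has a $\Z^2$-covering which is homotopy equivalent to an infinite wedge of circles. Indeed, $M_A$ is a sphere with four holes \cite[Example 5]{FF}.
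\end{example}

\begin{example}
Let $\ell=(1,1,1,1,1,2,2,2,4)$, so that $M_\ell$ is a closed $6$-manifold. The lengths in a minimal long set form one of the lists
$$(2,2,4),\ (1,1,2,4),\ (1,1,1,1,4),\ (1,1,2,2,2),\ (1,1,1,1,2,2),$$
and $v=8$. The universal cover of $M_\ell$ is homotopy equivalent to a wedge of infinitely many copies of each of $S^2$, $S^3$ and $S^4$. For $k\ge2$ we get
$$\pi_k(M_\ell)\cong\bigoplus_{q=2}^{k}\pi_k(S^q)^{(\infty)}.$$
\end{example}

\begin{example}
Let $d=3$, and let $\ell$ be generic and admissible. All spheres in $W^3_\ell$ have dimension at least three, so $M^3_\ell$ is simply connected. For the principal circle bundle $M^3_\ell\to N_\ell$ the boundary map $\pi_2(N_\ell)\to\pi_1(S^1)$ is therefore onto. It follows that $\Omega N_\ell\simeq S^1\times\Omega M^3_\ell$.
\end{example}

\begin{corollary}\label{spatial}
For generic admissible $\ell$ one has
$$\Omega N_\ell\simeq S^1\times(\Omega S^2)^v\times\Omega W^3_\ell.$$
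The integral homology of $\Omega N_\ell$ is torsion free, with Poincar\'e series
\begin{equation}\label{series}
\frac{1+x}{(1-x)^v-\sum_{J\in\J}x^{2|J|-4}(1-x)^{\min J-1}}.
\end{equation}
If $\J$ has no member other than $J_0$, then $\pi_*(N_\ell)\otimes{\mathbf Q}$ is finite dimensional. Otherwise it is infinite dimensional, and for every prime the groups $\pi_*(N_\ell)$ contain primary torsion of arbitrarily high order.
\end{corollary}

\begin{proof}
The Poincar\'e series of $\Omega S^2$ is $(1-x)^{-1}$. The homology of $\Omega W^3_\ell$ is the tensor algebra on the desuspended reduced homology of $W^3_\ell$, so its series is
$$\Big(1-\sum_{J\in\J}x^{2|J|-4}(1-x)^{-r(J)}\Big)^{-1}.$$
Multiplying the series of the three factors gives (\ref{series}).

In the first case of the last assertion $W^3_\ell$ has at most one sphere. In the second it has infinitely many, and already a wedge of two simply connected spheres has no homotopy exponent at any prime \cite{NS}.
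\end{proof}

\begin{example}
For the equilateral pentagon $v=4$, and $\J$ consists of all ten triples. Six of them have minimum $1$, three have minimum $2$, and one has minimum $3$. The denominator of (\ref{series}) is
$$(1-x)^4-x^2\big(6+3(1-x)+(1-x)^2\big)=(1+x)(1-5x+x^2).$$
The series is thus $(1-5x+x^2)^{-1}$. This agrees with the known loop homology of a simply connected $4$-manifold with second Betti number five \cite{BT1}; here $N_\ell$ is the del Pezzo surface of degree five.
\end{example}

\section{Proof of Proposition \ref{model} and Theorem \ref{main}}\label{proofs}

A {\it cluster} of a configuration $t$ is a maximal set of indices on which $t$ is constant. By (L1), the space $X_A$ consists of the configurations with no long cluster.

We shall use two known facts.
\begin{enumerate}
\item[(F1)] Let $g\ge0$ be a continuous semialgebraic function on a compact semialgebraic set. Then $g^{-1}(0)$ is a deformation retract of $g^{-1}[0,\epsilon)$ for all small $\epsilon>0$. This follows from the existence of a triangulation in which $g$ is linear on simplices \cite{Co}.
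\item[(F2)] A surjective smooth submersion with contractible fibres, between manifolds without boundary, is a Serre fibration and hence a homotopy equivalence. See \cite{Me} or \cite[Lemma 2.2]{We}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{model}]
Let $A'=\prod(a_i-\epsilon,b_i+\epsilon)$, with $\epsilon>0$ small, and define $M^d_{A'}$ in the same way as $M^d_A$. Apply (F1) to the configuration space of a slightly larger closed box, with $g$ the distance from $\ell$ to $A$ in the maximum norm. It shows that the inclusion $M^d_A\subset M^d_{A'}$ is a homotopy equivalence. We take $\epsilon$ so small that, in addition,
\begin{equation}\label{alt}
\begin{array}{ll}
\ell(J)>\ell(\bar J)\text{ for all }\ell\in A', &\text{if $J$ is long},\\[2pt]
\ell(J)<\ell(\bar J)\text{ for some }\ell\in A', &\text{if $J$ is not long}.
\end{array}
\end{equation}
The second line holds for every $\epsilon>0$.

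Regard $S$ as the boundary of the ball model of hyperbolic space $\HH^d$, with centre $o$. For $x\in\HH^d$ and $\zeta\in S$ let $u(x,\zeta)$ be the unit tangent vector at $x$ pointing to $\zeta$. It is minus the gradient of a Busemann function $\beta_\zeta$. The Hessian of $\beta_\zeta$ is positive semidefinite, and its kernel is spanned by $u(x,\zeta)$. Put
$$\mathcal Z=\Big\{(t,\ell,x)\in S^{\times n}\times A'\times\HH^d;\ t_n=\infty,\ \sum_i\ell_i\,u(x,t_i)=0\Big\}.$$

The contractible group of transformations $\zeta\mapsto\lambda\zeta+c$, where $\lambda>0$ and $c\in\R^e$, fixes $\infty$ and acts simply transitively on $\HH^d$ by isometries. Hence $\mathcal Z$ is the product of this group with the slice $\{x=o\}$. The slice is $M^d_{A'}$. It remains to show that the projection $(t,\ell,x)\mapsto t$ is a homotopy equivalence of $\mathcal Z$ onto $X_A$. We verify the hypotheses of (F2).

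Fix $t$ and consider the derivative of $\sum\ell_iu(x,t_i)$ at a point where this vector vanishes. The derivative in $x$ is minus the Hessian of $\beta=\sum\ell_i\beta_{t_i}$. It is invertible unless all the vectors $u(x,t_i)$ lie on one line. In that case its image is the orthogonal complement of the line, and the derivative in $\ell_1$ spans the line. So the derivative in $(\ell,x)$ is always onto. Therefore $\mathcal Z$ is a manifold, and its projection to $\{t_n=\infty\}$ is a submersion.

We now find the fibre over $t$. If $t$ has a long cluster $C$, then
$$\Big|\sum_i\ell_iu(x,t_i)\Big|\ge\ell(C)-\ell(\bar C)>0,$$
and the fibre is empty. Let $t\in X_A$. Since the set of all indices is long, $t$ has at least two clusters.

Suppose that there are exactly two clusters, $C$ and $\bar C$. The fibre is then the product of the convex set $\{\ell\in A';\ \ell(C)=\ell(\bar C)\}$ with the geodesic joining the two points of the configuration. It is nonempty by (\ref{alt}), and so it is contractible.

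Suppose that there are at least three clusters. Then the Hessian of $\beta$ is positive definite, so $\beta$ has at most one critical point. It has none if $\ell(C)\ge\ell(\bar C)$ for some cluster $C$, because the triangle inequality above is now strict. Assume that $\ell(C)<\ell(\bar C)$ for every cluster. Along a geodesic ray ending at $\zeta$, the slope of $\beta$ tends to $\ell(\bar C)-\ell(C)>0$, where $C=\{i;\ t_i=\zeta\}$ may be empty. The convex function $\beta$ therefore has bounded sublevel sets and attains a minimum.

By the implicit function theorem, the fibre projects homeomorphically onto the convex set
$$\{\ell\in A';\ \ell(C)<\ell(\bar C)\text{ for every cluster }C\}.$$
We must check that this set is nonempty. The closed subsets $\{\ell(C)\ge\ell(\bar C)\}$ of $A'$, one for each cluster, are pairwise disjoint because there are at least three clusters. By (\ref{alt}) none of them is all of $A'$. Since $A'$ is connected, they do not cover it.
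\end{proof}

We turn to Theorem \ref{main}. From now on $A$ is admissible. For $1\le k\le v+1$ let $X_k$ be the space of configurations $(t_k,\dots,t_n)$ in $S$, with $t_n=\infty$, which have no long cluster. Longness always refers to the original data $A$. Let
$$p_k\colon X_k\to T_k=S^{\times(v+1-k)},\qquad p_k(t)=(t_k,\dots,t_v),$$
and let $F_k$ be the homotopy fibre of $p_k$. By Proposition \ref{model}, $F_1$ is homotopy equivalent to the homotopy fibre of $p$. We compute $F_k$ by downward induction on $k$.

The induction starts with $F_{v+1}=X_{v+1}$. In this space all points $t_i$, $i\in J_0$, lie in $\R^e$. By Lemma \ref{rzero} there is at most one further condition, namely that they should not all coincide if $J_0$ is long. Thus
\begin{equation}\label{base}
F_{v+1}\simeq\begin{cases}S^{e(|J_0|-1)-1},&\text{if $J_0$ is long},\\ \text{a point},&\text{otherwise}.\end{cases}
\end{equation}
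If $J_0$ is long, then $|J_0|\ge3$ by admissibility, and so $J_0\in\J$.

Let $k\le v$ and write $B=X_{k+1}$. Put $\J_k=\{J\in\J;\ \min J=k\}$. For $J\in\J_k$ let $Y_J\subset B$ be the set of configurations which are constant on $J\setminus\{k\}$. Denote by $Y^\infty$ the union of the $Y_J$ with $n\in J$, and by $Y^0$ the union of those with $n\notin J$. The next lemma describes the insertion of the $k$-th leg.

\begin{lemma}\label{step}
{\rm(a)} Each $Y_J$ is a closed submanifold of $B$ of codimension $e(|J|-2)$, diffeomorphic to a Euclidean space. Each of $Y^0$ and $Y^\infty$ is a disjoint union of such submanifolds.

{\rm(b)} The space $X_k$ is homeomorphic to
\begin{equation}\label{deleted}
(S\times B)\setminus\big(\{0\}\times Y^0\ \cup\ \{\infty\}\times Y^\infty\big),
\end{equation}
by a homeomorphism under which $p_k$ becomes homotopic to the restriction of ${\rm id}\times p_{k+1}$.
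\end{lemma}

\begin{proof}
(a) Put $C=J\setminus\{k\}$. Clearly $Y_J$ is a closed submanifold of the stated codimension. For $t\in Y_J$ let $\phi_J(t)$ be the value of $t$ on $C$. If $j>k$ and $j\notin C$, then $C\cup\{j\}$ is long by (L3), so $t_j\ne\phi_J(t)$. Thus $C$ is a cluster of $t$.

Conversely, every configuration $(t_{k+1},\dots,t_n)$ with $t_n=\infty$ having $C$ as a cluster lies in $B$. Indeed, $C$ is not long because $J$ is minimal. The other clusters are disjoint from $J$, so they are not long by (L2).

If $n\in C$, then $\phi_J=\infty$, and the points $t_j$, $j\notin C$, vary freely in $\R^e$. If $n\notin C$, then $\phi_J(t)$ varies freely in $\R^e$. The translates $t_j-\phi_J(t)$, for $j\notin C\cup\{n\}$, then vary freely in $S\setminus\{0\}$. In both cases $Y_J$ is diffeomorphic to a Euclidean space.

Suppose that $t\in Y_J\cap Y_{J'}$ with $J\ne J'$. Then $C$ and $C'=J'\setminus\{k\}$ are distinct clusters, hence disjoint, so they cannot both contain $n$. If neither contains $n$, then $C\cup\{n\}$ is long by (L3) and is disjoint from $J'$. This contradicts (L2). So exactly one of $J,J'$ contains $n$, which proves (a).

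(b) A point $(t_k,t)\in S\times B$ lies outside $X_k$ exactly when the cluster containing $k$ is long. Write this cluster as $J=C\cup\{k\}$. Since $t\in B$, the set $C$ is not long. By (L3), neither is any set $J\setminus\{i\}$ with $i\in C$. So $J$ is a minimal long set. It has at least three elements, because $k\le v$ and long pairs contain $n$. Thus $J\in\J_k$.

Consequently $X_k$ is the complement in $S\times B$ of the graphs of the maps $\phi_J\colon Y_J\to S$, $J\in\J_k$. On $Y^\infty$ these maps equal $\infty$. On the closed set $Y^0$ they fit together into a continuous map to $\R^e$. By Tietze's theorem it extends to a map $\phi\colon B\to\R^e$. The required homeomorphism is
$$(t_k,t)\mapsto(t_k-\phi(t),\,t),$$
where $\infty-c=\infty$. The homotopy is obtained by multiplying $\phi$ by a scalar in $[0,1]$.
\end{proof}

In (\ref{deleted}) we remove from $S\times B$ one closed Euclidean submanifold for each $J\in\J_k$. These submanifolds are pairwise disjoint and have codimension
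$$c_J=e(|J|-1)\ge2e.$$
As $X_{v+1}$ is connected by (\ref{base}), it follows that every $X_k$ is connected. Put $G_k=\Omega T_k$.

\begin{lemma}\label{split}
The map $\Omega p_k\colon\Omega X_k\to G_k$ has a right homotopy inverse. Consequently the fibre inclusion $G_k\to F_k$ of the fibration $F_k\to X_k$ is null-homotopic, and $\Omega X_k\simeq G_k\times\Omega F_k$.
\end{lemma}

\begin{proof}
Take a configuration of distinct points as the base point. For $k\le i\le v$, let $t_i$ run over $S$ while the other points stay fixed. The only clusters with more than one element that arise are pairs $\{i,j\}$. These are not long, by (L3), since $\{i,n\}$ is not long. We obtain a map $\sigma_i\colon S\to X_k$ such that $p_k\sigma_i$ is the inclusion of a factor of $T_k$. The loop product of the maps $\Omega\sigma_i$ is a right homotopy inverse of $\Omega p_k$.

The other assertions follow from the fibration sequence $\Omega F_k\to\Omega X_k\to G_k\to F_k$.
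\end{proof}

As usual, $G_+$ denotes a space $G$ with a disjoint base point added, so that $S^q\wedge G_+=(S^q\times G)/(*\times G)$.

\begin{lemma}\label{ind}
For $1\le k\le v$ one has
$$F_k\simeq F_{k+1}\vee\bigvee_{J\in\J_k}S^{c_J-1}\wedge(G_k)_+.$$
\end{lemma}

\begin{proof}
We identify $X_k$ with (\ref{deleted}) and argue by downward induction on $k$. By (\ref{base}) and the inductive hypothesis, $F_{k+1}$ is connected. If $d\ge3$, it is simply connected.

\smallskip
{\it The case $d\ge3$.} Choose a base point $z\in S\setminus\{0,\infty\}$, and let $PS$ be the contractible space of paths in $S$ ending at $z$. The homotopy fibre of ${\rm id}\times p_{k+1}$ is
$$E=PS\times F_{k+1}.$$
It fibres over $S\times B$ with fibre $G_k$, and $F_k$ is the part of $E$ lying over $X_k$.

Since $\{z\}\times B\subset X_k$, the constant path at $z$ defines a map $s\colon F_{k+1}\to F_k$. Its composition with $F_k\subset E$ is a homotopy equivalence. The homology sequence of the pair $(E,F_k)$ therefore splits:
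\begin{equation}\label{sum}
H_i(F_k)=s_*H_i(F_{k+1})\oplus\partial H_{i+1}(E,F_k),
\end{equation}
and $\partial$ is injective. The coefficients are integers.

For $J\in\J_k$ choose a small disc $D^{c_J}$ normal to the corresponding deleted submanifold. These submanifolds are contractible, and the fibration is trivial up to homotopy over their tubular neighbourhoods. By excision,
$$H_*(E,F_k)=\bigoplus_{J\in\J_k}H_*\big((D^{c_J},S^{c_J-1})\times G_k\big).$$
Restricting the trivializations to the boundary spheres gives maps
$$g_J\colon S^{c_J-1}\times G_k\to F_k,$$
and for $\gamma\in H_*(G_k)$ we have
$$\partial([D^{c_J}]\times\gamma)=(g_J)_*([S^{c_J-1}]\times\gamma).$$

On $*\times G_k$ the map $g_J$ is a fibre inclusion, which is null-homotopic by Lemma \ref{split}. So $g_J$ factors, up to homotopy, through $S^{c_J-1}\wedge(G_k)_+$. The classes $[S^{c_J-1}]\times\gamma$ form the reduced homology of this quotient. By (\ref{sum}), the map
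$$F_{k+1}\vee\bigvee_{J\in\J_k}S^{c_J-1}\wedge(G_k)_+\longrightarrow F_k$$
given by $s$ and the $g_J$ is a homology isomorphism.

Its source is simply connected. So is its target: the pair $(E,F_k)$ has the same relative homotopy groups as $(S\times B,X_k)$, which is $3$-connected because $c_J\ge4$. Both spaces have the homotopy type of CW complexes, and Whitehead's theorem applies.

\smallskip
{\it The case $d=2$.} Here circles may occur in the wedge, so we argue geometrically. Identify $S$ with $\R/\Z$ in such a way that the points $0$ and $\infty$ correspond to $0$ and $\frac12$. Let $P\to B$ be the covering induced by $p_{k+1}$ from the universal covering of the torus $T_{k+1}$. Then $P\simeq F_{k+1}$ is a connected manifold.

Let $\tilde Y^0,\tilde Y^\infty\subset P$ be the preimages of $Y^0,Y^\infty$. The preimage of each $Y_J$ is a family of disjoint Euclidean spaces of codimension $|J|-2\ge1$, indexed by $\Z^{v-k}$. The space $F_k$ is homotopy equivalent to the covering
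$$(\R\times P)\setminus\big(\Z\times\tilde Y^0\ \cup\ (\tfrac12+\Z)\times\tilde Y^\infty\big)$$
of $X_k$. Cut this covering along the hypersurfaces $\{x\}\times P$, $x\in\frac14+\frac12\Z$. It falls into a chain of slabs, each of the form
$$Q=([-1,1]\times P)\setminus(\{0\}\times Y),$$
where $Y$ is alternately $\tilde Y^0$ and $\tilde Y^\infty$.

We claim that, up to homotopy relative to either end $\{\pm1\}\times P$, the slab $Q$ is the wedge of this end with one sphere $S^c$ for each component of $Y$ of codimension $c$.

By symmetry it is enough to treat the lower end. The set $H=(0,1]\times Y$ is a closed submanifold of $Q$, transverse to the boundary, with contractible components. Hence $Q$ is obtained from $Q\setminus H$, up to homotopy, by attaching one normal disc for each component of $H$. Lowering the first coordinate deforms $Q\setminus H$ onto $\{-1\}\times P$. This deformation carries the boundary of each normal disc to a small sphere normal to $Y$ in $P$. Such a sphere bounds a disc in the connected manifold $P$. All the attaching maps are therefore null-homotopic, and the claim follows.

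Now start from $\{\frac14\}\times P$ and add the slabs one at a time, alternately on the right and on the left. Each slab is glued along one of its ends, so it adds a wedge of spheres to what has already been built. In the union, $J\in\J_k$ contributes copies of $S^{|J|-2}=S^{c_J-1}$ indexed by $\Z\times\Z^{v-k}$. Since $G_k\simeq\Z^{v+1-k}$, this is the assertion of the lemma.
\end{proof}

We can now finish the proof of Theorem \ref{main}. For $J\in\J_k$ one has $G_k=(\Omega S^e)^{r(J)}$. Combining (\ref{base}) with Lemmas \ref{rzero} and \ref{ind} gives
$$F_1\simeq\bigvee_{J\in\J}S^{e(|J|-1)-1}\wedge\big((\Omega S^e)^{r(J)}\big)_+.$$

For $e\ge2$ and $q\ge1$ the James splitting \cite{Ja} says that
$$S^q\wedge(\Omega S^e)_+\simeq\bigvee_{i\in\N}S^{q+(e-1)i}.$$
The same formula holds for $e=1$, because $\Omega S^1$ is homotopy equivalent to a countably infinite discrete set. Applying it $r(J)$ times to each summand, we obtain $F_1\simeq W^d_A$. The loop space decomposition is Lemma \ref{split} with $k=1$. \qed

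\section{Equilateral linkages with one telescopic leg}

As an illustration, consider the planar linkage with $n-1$ rigid legs of length $1$ and one leg of length varying in $[a,b]$, where $0<a\le b$. Its Betti numbers are computed in \cite[\S6]{FF}. We assume that $n\ge7$ and $a\le n-5$, and we put
$$\alpha=\Big\lfloor\frac{n-1-a}{2}\Big\rfloor,\qquad\beta=\Big\lfloor\frac{n-3+b}{2}\Big\rfloor.$$
Both numbers are at least $2$.

A set consisting of the telescopic leg and $j$ rigid legs is long if and only if $j+a>n-1-j$, that is, $j\ge\alpha+1$. A set of $j$ rigid legs is long if and only if $j>n-1-j+b$, that is, $j\ge\beta+2$. In particular every long set has at least four elements. So the data are admissible, $v=n-1$, and
$$\pi_1(M_A)\cong\Z^{n-1}.$$

A set of $\beta+2$ rigid legs is a minimal long set, and such sets exist exactly when $b<n-1$. The telescopic leg together with $\alpha+1$ rigid legs is a minimal long set unless $\alpha+1=\beta+2$. This equality holds exactly when $n$ is even and $b<1$. By Corollary \ref{planar}, the universal cover of $M_A$ is
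$$\widetilde M_A\simeq\begin{cases}
\bigvee_\infty S^{\beta},&\text{if $n$ is even and $b<1$},\\[3pt]
\bigvee_\infty S^{\alpha},&\text{if $b\ge n-1$},\\[3pt]
\bigvee_\infty S^{\alpha}\vee\bigvee_\infty S^{\beta},&\text{otherwise},
\end{cases}$$
where $\bigvee_\infty$ denotes a countably infinite wedge. The two stops of the telescopic leg thus control the two dimensions separately. In the last case, for $k\ge2$,
$$\pi_k(M_A)\cong\bigoplus_s\pi_k(S^{s+1})^{(\infty)},$$
where $s$ runs over the positive integers of the form $i(\alpha-1)+j(\beta-1)$ with $i,j\in\N$.

For $a=b=1$ we obtain the space of equilateral $n$-gons. Its universal cover is homotopy equivalent to an infinite wedge of spheres of dimension $\lfloor n/2\rfloor-1$. This includes the singular spaces that arise for even $n$.

\section{The aspherical case}

Corollary \ref{planar} gives at once the following criterion. It resembles M.~Khovanov's theorem \cite{Kh} that the space of points on a line with no triple collision is aspherical.

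\begin{proposition}\label{asph}
For admissible $A$, the space $M_A$ is aspherical if and only if every minimal long set has at most three elements.
\end{proposition}

For rigid generic linkages the criterion leads to a short list. Denote by $\Sigma_g$ the closed orientable surface of genus $g$.

\begin{proposition}
Let $n\ge5$, and let $\ell$ be generic and admissible. Then $M_\ell$ is aspherical if and only if it is homotopy equivalent to $T^{n-5}\times\Sigma_g$ with $1\le g\le4$. All four values of $g$ occur for every $n\ge 5$.
\end{proposition}

\begin{proof}
The listed products are aspherical, so suppose that $M_\ell$ is aspherical. Call an index {\it negligible} if it lies in no minimal long set. Adding or removing negligible indices does not affect whether a set is long.

Let $i$ be the smallest index which is not negligible, and choose a minimal long set $J$ containing $i$. Then $J\subset\{i,\dots,n\}$. Put
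$$J'=(\{i,\dots,n\}\setminus J)\cup\{i\}.$$
The set $J\setminus\{i\}$ is not long, so by genericity its complement is long. Removing the negligible indices $1,\dots,i-1$ from this complement, we see that $J'$ is long.

The set $J'\setminus\{i\}$ is disjoint from $J$, and so it is not long. By (L3), no other proper subset of $J'$ is long either. Thus $J'$ is also a minimal long set. Proposition \ref{asph} gives
$$n-i+2=|J|+|J'|\le6.$$
Hence the indices $1,\dots,n-5$ are negligible.

Let $I=\{n-4,\dots,n\}$ and $\ell'=(\ell_{n-4},\dots,\ell_n)$. A subset of $I$ which is long for $\ell$ is long for $\ell'$. If it is not long for $\ell$, then its complement in $I$ is long for $\ell$, and hence for $\ell'$. So $\ell'$ is generic, and its long sets are the long sets of $\ell$ contained in $I$. It follows that $X_\ell=T^{n-5}\times X_{\ell'}$. By Proposition \ref{model},
$$M_\ell\simeq T^{n-5}\times M_{\ell'}.$$

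The connected generic pentagon spaces are exactly the surfaces $\Sigma_g$ with $0\le g\le4$, see \cite{KM,Ha}. Asphericity excludes $g=0$. Each of the other values is realized by adding $n-5$ sufficiently short legs to a suitable pentagon.
\end{proof}

\end{document}
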